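\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{Th*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Not}[Th]{Notation}

\newcommand{\vp}{\varphi}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\maxm}{\mathfrak m}
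\newcommand{\pp}{\mathfrak p}
\newcommand{\Rhat}{\widehat R}

\title{Associated Primes of Matlis Duals of Local Cohomology Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\maxm)$ be a regular local ring containing $\QQ$, let $E$ be the injective hull of its residue field, and let $I\neq 0$ be an ideal. We show that every nonzero module $H^i_I(R)$ surjects onto $E$. Hence the zero ideal is associated to its Matlis dual, which proves the Hellus--Lyubeznik--Yildirim conjecture in equal characteristic zero. The surjection is built along the images of the modules $\Ext^i_R(R/I^t,R)$, with differential operators controlling the annihilators at each step.

Over an arbitrary complete local ring we determine the associated primes of the Matlis dual of any module. From this we deduce Hellus's conjecture on top local cohomology for all local rings of prime characteristic. We also show that in mixed characteristic the Hellus--Lyubeznik--Yildirim conjecture fails for a nonzero module $H^i_I(R)$ exactly when a power of the residue characteristic kills it.
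\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $I$ be an ideal in a Noetherian local ring $(R,\maxm)$, let $E$ be the injective hull of $R/\maxm$, and write $M^\vee=\Hom_R(M,E)$. The modules $H^i_I(R)$ are seldom finitely generated or Artinian, and their duals $H^i_I(R)^\vee$ are hard to describe. These duals govern the local cohomology of the thickenings $R/I^t$: if $R$ is Gorenstein of dimension $d$, local duality gives
\[H^i_I(R)^\vee\cong \varprojlim_t H^{d-i}_\maxm(R/I^t).\]
Each term on the right is killed by a power of $I$. A basic question is whether the limit nevertheless contains an element with zero annihilator.

The associated primes of these duals were studied by Hellus \cite{Hel05,Hel07}, who conjectured that for $c\geq 1$ and $I=(f_1,\ldots,f_c)$,
\begin{equation}\label{eq-Hellus}
\Ass_R H^c_I(R)^\vee=\{\pp\in\Spec R \mid H^c_I(R/\pp)\neq 0\}.
\end{equation}
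Hellus and Hellus--St\"uckrad \cite{Hel07,HS08} showed that $\pp$ is associated when $f_1,\ldots,f_c$ is part of a system of parameters of $R/\pp$. In \cite{LY18} Lyubeznik and Yildirim proved, using $F$-modules, that if $R$ is regular of prime characteristic and $I\neq 0$, then for every $i$,
\begin{equation}\label{eq-HLY}
H^i_I(R)\neq 0\quad\Longrightarrow\quad (0)\in \Ass_R H^i_I(R)^\vee .
\end{equation}
The conclusion says equivalently that $H^i_I(R)^\vee$ is supported on all of $\Spec R$. The assertion that \eqref{eq-HLY} holds in all regular local rings is known as the Hellus--Lyubeznik--Yildirim conjecture. In mixed characteristic it was disproved by Datta--Switala--Zhang \cite{DSZ23}, who found a nonzero local cohomology module of $\ZZ_2[[x_0,\ldots,x_5]]$ that is killed by $2$. In equal characteristic zero, to our knowledge, only special cases have been established; recently Boix--Eghbali \cite{BE26} treated squarefree monomial ideals.

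In this paper we prove \eqref{eq-HLY} in equal characteristic zero. The quantitative part of our result draws on Simper's work \cite{Sim22} on the ideal $I$ of maximal minors of a generic $m\times n$ matrix over $\CC$, with $m>n$. There $H_I^{mn-n^2+1}(R)\cong E$, so the modules $\Ext^{mn-n^2+1}_R(R/I^t,R)$ can be studied inside $E$, and their duals are cyclic. For $m=n+1$ Simper passes from one $\Ext$ module to the next by differential operators, and uses this to compute their annihilators.

For a general ideal there is no isomorphism with $E$, and the maps $\Ext^i_R(R/I^t,R)\to H^i_I(R)$ need not be injective. However, differentiation still moves the image of each $\Ext$ module into the image of the next. This is enough to bound annihilators, and we use the bounds to construct a map to $E$.

\begin{Th*}[\ref{Th-main}]
Let $(R,\maxm)$ be a regular local ring containing $\QQ$ and let $I\neq0$ be an ideal with $H^i_I(R)\neq 0$. Write $F_t$ for the image of $\Ext^i_R(R/I^t,R)$ in $H^i_I(R)$. Then there is a surjection $\vp:H^i_I(R)\to E$ such that
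\[\vp(F_t)\supseteq (0:_E\maxm^{\lceil t/16\rceil})\quad\text{for } t\gg0.\]
In particular $(0)\in\Ass_R H^i_I(R)^\vee$.
\end{Th*}

By local duality, part of the structure found in \cite{Sim22} persists for every ideal.

\begin{Cor*}[\ref{Cor-cyclic}]
With $R$, $I$, $i$ as above and $d=\dim R$, there are compatible classes $\eta_t\in H^{d-i}_\maxm(R/I^t)$ with $\ann_R\eta_t\subseteq\maxm^{\lceil t/16\rceil}$ for $t\gg 0$.
\end{Cor*}

That $H^i_I(R)$ is faithful in this setting has been known since \cite{Lyu93}. The difficulty is to find a single element of the dual that detects this, and faithfulness alone does not suffice: $R$ is faithful, while $R^\vee=E$ is torsion. In Section \ref{section-general} we show by a different method that finite generation is essentially the only obstruction. This method gives no rate of growth, but it applies to all modules and in every characteristic.

\begin{Th*}[\ref{Th-Ass}, \ref{Th-torsion}]
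Let $(R,\maxm)$ be a Noetherian local ring, $M$ any $R$-module and $\pp$ a prime ideal.
\begin{enumerate}
\item If $R$ is complete and $\pp\neq\maxm$, then $\pp\in\Ass_R M^\vee$ if and only if there is no $b\notin\pp$ for which $b(M/\pp M)$ is finitely generated.
\item If $M/\pp M$ is a torsion $R/\pp$-module, then $\pp\in \Ass_R M^\vee$ if and only if $M/\pp M$ is faithful over $R/\pp$.
\end{enumerate}
\end{Th*}

Together with a theorem of Hochster--Jeffries \cite{HJ21} for the first part, this gives the following.

\begin{Th*}[\ref{Cor-Hellus}, \ref{Th-mixed}]
Hellus's conjecture \eqref{eq-Hellus} holds in every Noetherian local ring of prime characteristic. If $R$ is a regular local ring of mixed characteristic $(0,p)$ and $I\neq 0$, then $(0)\in\Ass_RH^i_I(R)^\vee$ if and only if no power of $p$ kills $H^i_I(R)$.
\end{Th*}

\section{Background}

\begin{Not}
Rings other than rings of differential operators are commutative and Noetherian. Modules need not be finitely generated. Let $(R,\maxm)$ be a local ring with completion $\Rhat$.
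\begin{itemize}
\item We write $E_k=(0:_E\maxm^k)$. This module has finite length and annihilator $\maxm^k$, and $E=\bigcup_k E_k$.
\item If $R$ is a domain, a module is \textit{torsion} if each of its elements has nonzero annihilator. A module is \textit{faithful} if its own annihilator is zero.
\item If $R$ is regular, the \textit{order} of $0\neq a\in R$ is the largest $j$ with $a\in\maxm^j$.
\end{itemize}
\end{Not}

\subsection{Matlis Duality}
We refer to \cite[\S 18]{Mat86} for the standard facts used here. The functor $(-)^\vee$ is exact, $\ann_R M^\vee=\ann_R M$, and $\ann_R\vp=\ann_R(\im\vp)$ for $\vp\in M^\vee$. Every $R$-submodule of $E$ is an $\Rhat$-submodule, and adjunction gives
\begin{equation}\label{eq-adjunction}
M^\vee=\Hom_{\Rhat}(M\otimes_R\Rhat,E),\qquad (0:_{M^\vee}\pp)=\Hom_{R/\pp}(M/\pp M,\,(0:_E\pp)).
\end{equation}
Since $(0:_E\pp)$ is the injective hull of the residue field over $R/\pp$, a prime $\pp$ lies in $\Ass_RM^\vee$ exactly when the Matlis dual of $M/\pp M$ over $R/\pp$ is not torsion.

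If $R$ is complete, then $W^{\vee\vee}=W$ for finitely generated $W$. Moreover $J\mapsto(0:_EJ)$ is an inclusion reversing bijection from ideals to submodules of $E$, with inverse $\ann_R$. We need two classical consequences: a form of Chevalley's lemma, and linear compactness.

\begin{Lemma}\label{Lemma-compact}
Let $(R,\maxm)$ be a complete local ring.
\begin{enumerate}
\item If a family of ideals $\{J_\lambda\}$ has intersection contained in $\maxm^k$, then so does some finite subfamily.
\item Let $W$ be finitely generated and let $w_1+W_1\supseteq w_2+W_2\supseteq\cdots$ be cosets of submodules of $W$. Then $\bigcap_j(w_j+W_j)\neq\emptyset$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The module $\sum_\lambda(0:_EJ_\lambda)$ has annihilator $\bigcap_\lambda J_\lambda\subseteq \maxm^k$, so it contains $E_k$. As $E_k$ has finite length, it lies in a finite subsum. Now take annihilators.

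(2) The modules $(W/W_j)^\vee$ form an ascending chain in $W^\vee$. Dualizing the inclusion of their union shows that $W\to\varprojlim W/W_j$ is surjective. Any preimage of $(w_j+W_j)_j$ lies in all the cosets.
\end{proof}

\subsection{Differential Operators and the $\Ext$ Filtration}\label{section-diff ops}
Let $R=\KK[[x_1,\ldots,x_d]]$, where $\KK$ is a field of characteristic zero, and let $\DD=R\langle\partial_1,\ldots,\partial_d\rangle$. We denote the action of $\DD$ on a left module by $\bullet$. For $a\in R$ and $h$ in a $\DD$-module,
\begin{equation}\label{eq-Leibniz}
\frac{\partial a}{\partial x_l}\,h=\partial_l\bullet(ah)-a(\partial_l\bullet h).
\end{equation}
Thus the $R$-annihilator of a $\DD$-module is closed under differentiation. An element of order $j$ has a $j$-th partial derivative that is a unit. It follows that \textit{every nonzero $\DD$-module is faithful over $R$}, cf. \cite{Lyu93}.

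For an ideal $I$ in any ring $R$, and a fixed $i$, set
\[F_t=\im\big(\Ext^i_R(R/I^t,R)\to H^i_I(R)\big).\]
The $F_t$ form an ascending chain of finitely generated submodules with union $H^i_I(R)$, and $I^tF_t=0$. Up to indexing this is the $\Ext$ filtration considered by Musta\c t\u a--Popa \cite{MP22}. The next lemma takes the place of the explicit differential operators of \cite{Sim22}.

\begin{Lemma}\label{Lemma-shift}
Let $R=\KK[[x_1,\ldots,x_d]]$. Then $H^i_I(R)$ has a $\DD$-module structure, extending its $R$-module structure, such that $\partial_l\bullet F_t\subseteq F_{t+1}$ for all $l$ and $t$.
\end{Lemma}
\begin{proof}
Let $R\to Q^\bullet$ be an injective resolution of left $\DD$-modules. Since $\DD$ is free as a right $R$-module, restriction of scalars has the exact left adjoint $\DD\otimes_R-$, so each $Q^j$ is injective over $R$. Therefore $H^i_I(R)=H^i(\Gamma_I(Q^\bullet))$, and $F_t$ consists of the classes of cocycles killed by $I^t$.

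Suppose that $q\in Q^j$ is killed by $I^t$, and let $a\in I^{t+1}$. Then $a$ and $\partial a/\partial x_l$ lie in $I^t$, so \eqref{eq-Leibniz} gives $a(\partial_l\bullet q)=0$. Hence $\Gamma_I(Q^\bullet)$ is a complex of $\DD$-modules, and $\partial_l$ sends cocycles killed by $I^t$ to cocycles killed by $I^{t+1}$.
\end{proof}

\section{Extending Maps to the Injective Hull}\label{section-extension}
Throughout this section $R=\KK[[x_1,\ldots,x_d]]$, where $\KK$ is an infinite field. The annihilator of a module $F$ is the intersection of the annihilators of all maps $F\to E$. We show that a single map does nearly as well, even if it is prescribed on a submodule. The proof differentiates a vector in the kernel of a generic linear map, a device familiar from the study of spaces of matrices of bounded rank, cf. \cite{Fla62}.

\begin{Th}\label{Th-extension}
Let $F'\subseteq F$ be finitely generated $R$-modules and let $k\geq1$. If $\ann_R(F/F')\subseteq\maxm^{2k-1}$, then every homomorphism $F'\to E$ extends to a homomorphism $\vp:F\to E$ with $\vp(F)\supseteq E_k$.
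\end{Th}

The following example shows that the exponent $2k-1$ cannot be lowered.

\begin{Ex}
Let $d=2$, $k\geq 2$, $F'=0$ and $F=R/\maxm^{2k-2}$. The image of a nonzero map $F\to E$ is isomorphic to an Artinian Gorenstein ring $R/J$ with $\maxm^{2k-2}\subseteq J$. As $J$ has height two, it is a complete intersection $(g_1,g_2)$. If the image contained $E_k$, we would have $J\subseteq\maxm^k$, say $g_u=\sum_v a_{uv}x_v$ with $a_{uv}\in\maxm^{k-1}$. The socle of $R/J$ would then be generated by $\det(a_{uv})\in\maxm^{2k-2}\subseteq J$, which is absurd.
\end{Ex}

\begin{proof}[Proof of Theorem \ref{Th-extension}]
Let $\vp_0:F\to E$ be any extension of the given map. The annihilators of the elements of $(F/F')^\vee\subseteq F^\vee$ intersect in $\ann_R(F/F')$. By Lemma \ref{Lemma-compact} (1) there are $\vp_1,\ldots,\vp_r\in F^\vee$, all vanishing on $F'$, such that
\begin{equation}\label{eq-joint ann}
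\ann_R\vp_1\cap\cdots\cap\ann_R\vp_r\subseteq\maxm^{2k-1}.
\end{equation}
Set $L=\sum_{j=0}^rR\vp_j$. Since $F$ is finitely generated, we can choose $s\geq 2k-1$ with $\maxm^sL=0$. Then $B=R/\maxm^s$ and $L$ are finite dimensional over $\KK$.

Let $\KK'=\KK(y_1,\ldots,y_r)$ be a rational function field, put $B'=B\otimes_\KK\KK'$ and $L'=L\otimes_\KK\KK'$, and set
\[\Phi=\vp_0+y_1\vp_1+\cdots+y_r\vp_r\in L'.\]
We claim that $\ann_{B'}\Phi\subseteq\maxm^kB'$. Suppose $a\Phi=0$. The derivation $\partial/\partial y_j$ acts on $B'$ and $L'$ through the second factor, and applying it gives
\[\frac{\partial a}{\partial y_j}\Phi+a\vp_j=0.\]
Multiplying by $a$ yields $a^2\vp_j=0$ for $j=1,\ldots,r$. Kernels commute with field extension, so \eqref{eq-joint ann} implies $a^2\in\maxm^{2k-1}B'$. Now $B'=\KK'[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^s$. If $a$ had a nonzero initial form of degree at most $k-1$, then $a^2$ would have one of degree at most $2k-2<s$. This is impossible, and the claim follows.

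Let $\mu:B'\to L'$ be the map $a\mapsto a\Phi$ and let $\rho:B'\to B'/\maxm^kB'$ be the projection. By the claim $\ker\mu\subseteq\ker\rho$, so $\rho=\theta\circ\mu$ for some $\KK'$-linear map $\theta:L'\to B'/\maxm^kB'$. In bases defined over $\KK$, the matrix of $\rho$ is constant, that of $\mu$ is polynomial in the $y_j$, and that of $\theta$ is rational. As $\KK$ is infinite, there is a point $c\in\KK^r$ at which all entries of $\theta$ are defined. Put
\[\vp=\vp_0+c_1\vp_1+\cdots+c_r\vp_r.\]
This map agrees with $\vp_0$ on $F'$. Evaluating $\rho=\theta\circ\mu$ at $c$ shows that the projection $B\to R/\maxm^k$ factors through $a\mapsto a\vp$. Thus $\ann_R\vp\subseteq\maxm^k$, which by Matlis duality means $\vp(F)\supseteq E_k$.
\end{proof}

\section{The Equal Characteristic Zero Case}\label{section-char zero}
In this section $(R,\maxm)$ is a regular local ring of dimension $d$ containing $\QQ$, and $I\neq0$ is an ideal with $H:=H^i_I(R)\neq0$. We let $t_0\geq 1$ be the least integer with $F_{t_0}\neq0$.

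\subsection{Annihilators Along the $\Ext$ Filtration}
To apply Theorem \ref{Th-extension} we need the annihilators of the quotients of the filtration to lie deep in $\maxm$.

\begin{Prop}\label{prop-ann}
Assume that $R$ is complete. For all $t\geq t_0$ and $u\geq 1$,
\[\ann_R(F_{t+2u}/F_t)\subseteq\maxm^u.\]
\end{Prop}
\begin{proof}
By Cohen's structure theorem $R=\KK[[x_1,\ldots,x_d]]$. We first show that $F_v\neq F_{v+1}$ for $v\geq t_0$. Otherwise Lemma \ref{Lemma-shift} would make $F_v$ a nonzero $\DD$-module, hence faithful, whereas it is killed by $I^v\neq 0$.

Next, \eqref{eq-Leibniz} and Lemma \ref{Lemma-shift} give, for $a\in R$ and $v,w\geq1$,
\begin{equation}\label{eq-step}
aF_v\subseteq F_w\quad\Longrightarrow\quad\frac{\partial a}{\partial x_l}F_{v-1}\subseteq F_{w+1}.
\end{equation}
Suppose that $aF_{t+2u}\subseteq F_t$ and that $a$ has order $j<u$. Some $j$-th partial derivative of $a$ is a unit, so $j$ applications of \eqref{eq-step} give $F_{t+2u-j}\subseteq F_{t+j}$. Since $t+2u-j>t+j$, this forces $F_{t+j}=F_{t+j+1}$, a contradiction.
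\end{proof}

\subsection{A Surjection onto $E$}

\begin{Th}\label{Th-main}
There is a homomorphism $\vp:H\to E$ such that
\[\vp(F_t)\supseteq E_{\lceil t/16\rceil}\quad\text{for all } t\geq 8t_0.\]
It is surjective and $\ann_R\vp=0$. In particular $(0)\in\Ass_RH^\vee$.
\end{Th}
\begin{proof}
Assume first that $R$ is complete. Put $k_j=2^jt_0$, so that $8k_j=4k_{j+1}$. We define $\vp$ on the modules $F_{4k_j}$ recursively, starting with the zero map on $F_{4k_0}$. Suppose it has been defined on $F_{4k_j}$. Proposition \ref{prop-ann}, with $t=4k_j$ and $u=2k_j$, gives
\[\ann_R(F_{8k_j}/F_{4k_j})\subseteq\maxm^{2k_j}.\]
By Theorem \ref{Th-extension} we may extend $\vp$ to $F_{8k_j}$ in such a way that $\vp(F_{8k_j})\supseteq E_{k_j}$. Since $H=\bigcup_jF_{4k_j}$, this defines $\vp$ on $H$. Given $t\geq8t_0$, choose $j$ with $8k_j\leq t<16k_j$. Then $k_j\geq\lceil t/16\rceil$, so $\vp(F_t)\supseteq E_{k_j}\supseteq E_{\lceil t/16\rceil}$.

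In general, flatness gives $H\otimes_R\Rhat=H^i_{I\Rhat}(\Rhat)$, with $\Ext$ filtration $F_t\otimes_R\Rhat$, and $t_0$ is unchanged. Take the map constructed over $\Rhat$ and restrict it to $H$. The images of $F_t$ and $F_t\otimes_R\Rhat$ agree, because $R$-submodules of $E$ are $\Rhat$-submodules.

Finally, $\im\vp$ contains every $E_k$. Hence $\im\vp=E$ and $\ann_R\vp=\bigcap_k\maxm^k=0$.
\end{proof}

\begin{Ex}
Let $R=\KK[[x,y]]$, $I=(y)$ and $i=1$, so that $F_t$ is generated by $y^{-t}$. The obvious map $H\to E=H^2_\maxm(R)$, $h\mapsto h/x$, is killed by $x$. Consider instead
\[\vp(h)=\frac{e^{y/x}}{x}\,h=\sum_{j\geq0}\frac{y^jh}{j!\,x^{j+1}},\]
where the sum is finite for each $h$. The class $\vp(y^{-t})$ is homogeneous. A nonzero form $a$ of degree $r$ kills it exactly when $a(1,z)e^z$ agrees modulo $z^t$ with a polynomial $q(z)$ of degree less than $r$. The nonzero series $a(1,z)e^z-q(z)$ satisfies a linear differential equation of order $2r+1$ with constant coefficients, so it vanishes to order at most $2r$. Therefore $t\leq 2r$, and $\vp(F_t)\supseteq E_{\lceil t/2\rceil}$. We have not tried to optimize the constant $16$ in the theorem.
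\end{Ex}

\subsection{Cyclic Submodules of $H^{d-i}_\maxm(R/I^t)$}

\begin{Cor}\label{Cor-cyclic}
There are classes $\eta_t\in H^{d-i}_\maxm(R/I^t)$, compatible with the maps induced by $R/I^{t+1}\to R/I^t$, such that $\ann_R\eta_t\subseteq\maxm^{\lceil t/16\rceil}$ for all $t\geq8t_0$.
\end{Cor}
\begin{proof}
Local duality gives isomorphisms $H^{d-i}_\maxm(W)\cong\Ext^i_R(W,R)^\vee$, natural in the finitely generated module $W$. Let $\eta_t$ correspond to the composite of $\Ext^i_R(R/I^t,R)\to H$ with the map $\vp$ of Theorem \ref{Th-main}. These classes are compatible, and $\ann_R\eta_t=\ann_R\vp(F_t)$.
\end{proof}

\section{The General Case}\label{section-general}
We now drop all assumptions on the singularities and the characteristic of $R$. What remains of Section \ref{section-char zero} is that an ascending chain of submodules dualizes to a complete descending one. We say that a module $N$ is \textit{complete} for a chain of submodules $N=N_0\supseteq N_1\supseteq\cdots$ if $N\to\varprojlim N/N_j$ is bijective. Such an $N$ is a complete metric space in which the cosets of the $N_j$ are the balls.

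The proof of the next theorem combines Weierstrass preparation with Kaplansky's argument that a locally algebraic operator on a Banach space is algebraic \cite{Kap54}. For earlier uses of completeness and Baire's theorem in related questions, see \cite{SV85,Sim90,Bha19}.

\begin{Th}\label{Th-bounded}
Let $R$ be a complete local domain and let $N$ be a torsion $R$-module that is complete for a chain $(N_j)$. Then $bN_j=0$ for some $j$ and some $0\neq b\in R$.
\end{Th}
\begin{proof}
By Cohen's structure theorem \cite[\S29]{Mat86}, $R$ is finite over a subring $V[[x_1,\ldots,x_n]]$, where $V$ is a field or a complete discrete valuation ring. Every nonzero element of $R$ has a nonzero multiple in this subring, so we may assume $R=V[[x_1,\ldots,x_n]]$. Let $\pi$ be a uniformizer of $V$, with $\pi=1$ if $V$ is a field. We induct on $n$.

If $n=0$, then $N$ is the union of the closed submodules $(0:_N\pi^a)$. By Baire's theorem one of them has an interior point, and hence contains some $N_j$.

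Let $n\geq1$ and put $y=x_n$. For $e\in\ZZ_{\geq1}^{n-1}$ set
\[A_e=V[[x_1-y^{e_1},\ldots,x_{n-1}-y^{e_{n-1}}]],\]
a power series ring in $n-1$ variables with $R=A_e[[y]]$. Any nonzero $f\in R$ can be written as $\pi^af'$, where $f'$ has nonzero reduction $\bar f'$ over the residue field of $V$. There is an $e$ with $\bar f'(y^{e_1},\ldots,y^{e_{n-1}},y)\neq0$, and by Weierstrass preparation $f'$ is then a unit times a monic polynomial in $A_e[y]$; see \cite[VII, \S3, nos.~7--8]{Bou} for both facts. Since $N$ is torsion, it is therefore the union of the countably many sets
\[Z(e,a,r)=\{z\in N\mid\pi^aPz=0\text{ for some monic }P\in A_e[y]\text{ of degree }r\}.\]

These sets are closed. Indeed, let $z$ lie in the closure of $Z(e,a,r)$ and put
\[C_j=\Big\{(b_0,\ldots,b_{r-1})\in A_e^r\ \Big|\ \pi^a\Big(y^r+\sum_{l<r}b_ly^l\Big)z\in N_j\Big\}.\]
As $z+N_j$ meets $Z(e,a,r)$, the set $C_j$ is nonempty, and so it is a coset of a submodule of $A_e^r$. The $C_j$ decrease, so by Lemma \ref{Lemma-compact} (2) they have a common point. Since $\bigcap_jN_j=0$, this gives $z\in Z(e,a,r)$.

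By Baire's theorem some $Z(e,a,r)$ contains a coset $z_0+N_j$. Fix these data, write $A=A_e$, and let $K$ be the fraction field of $A$. Each $z\in N_j$ is the difference of $z_0+z$ and $z_0$, so $\pi^az$ is killed by a monic polynomial in $A[y]$ of degree $2r$. Thus every element of the $K[y]$-module
\[L=(\pi^aN_j)\otimes_AK\]
has a minimal polynomial of degree at most $2r$. Choose $w\in L$ whose minimal polynomial $P$ has the largest possible degree. For any $w'\in L$, the structure theorem over $K[y]$ gives an element of $K[y]w+K[y]w'$ whose minimal polynomial generates the annihilator of this module. That polynomial is a multiple of $P$, hence equals $P$. We conclude that $PL=0$.

Multiplying $\pi^aP$ by a common denominator of the coefficients, we obtain $0\neq g\in R$ such that $gN_j$ is a torsion $A$-module. Now $gN_j$ is the quotient of the complete module $N_j$ by the closed submodule $(0:_{N_j}g)$. It is therefore separated for the image chain $(gN_l)_{l\geq j}$, and it is complete because a series with $l$-th term in $gN_l$ lifts to one with $l$-th term in $N_l$. By induction there are $0\neq b\in A$ and $l\geq j$ with $bgN_l=0$.
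\end{proof}

The primes in $\Ass_RM^\vee$ are also called the coassociated primes of $M$, see Z\"oschinger \cite{Zos88}. It is immediate that $\maxm$ is one of them exactly when $M\neq\maxm M$. We can now identify the others.

\begin{Th}\label{Th-Ass}
Let $(R,\maxm)$ be a complete local ring, $M$ an $R$-module and $\pp\neq\maxm$ a prime. Then $\pp\in\Ass_RM^\vee$ if and only if there is no $b\notin\pp$ such that $b(M/\pp M)$ is finitely generated.
\end{Th}
\begin{proof}
By \eqref{eq-adjunction} we may assume that $R$ is a domain, $\pp=0$ and $\maxm\neq0$. Suppose $bM$ is finitely generated with $b\neq0$, and let $\vp\in M^\vee$. Then $\vp(bM)$ has finite length, so $b\maxm^s\vp=0$ for some $s$. Thus $M^\vee$ is torsion.

Suppose instead that no such $b$ exists. Then $M/G$ is faithful for every finitely generated submodule $G$. Applying Lemma \ref{Lemma-compact} (1) to the annihilators of the elements of $M/G$, we can recursively choose finitely generated submodules $0=G_0\subseteq G_1\subseteq\cdots$ of $M$ with
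\[\ann_R(G_{j+1}/G_j)\subseteq\maxm^{j+1}.\]
Let $M'=\bigcup_jG_j$. Each $M'/G_j$ is faithful, since it has $G_{l+1}/G_l$ as a subquotient for all $l\geq j$. The module $N=(M')^\vee=\varprojlim G_j^\vee$ is complete for the chain $N_j=(M'/G_j)^\vee$, and every $N_j$ is faithful. By Theorem \ref{Th-bounded}, $N$ is not torsion. As $N$ is a quotient of $M^\vee$, neither is $M^\vee$.
\end{proof}

For torsion modules the criterion simplifies, and completeness is not needed.

\begin{Th}\label{Th-torsion}
Let $R$ be a local ring, $\pp$ a prime, and $M$ an $R$-module such that $M/\pp M$ is torsion over $R/\pp$. Then $\pp\in\Ass_RM^\vee$ if and only if $M/\pp M$ is faithful over $R/\pp$.
\end{Th}
\begin{proof}
Again we may assume that $R$ is a domain and $\pp=0$. If $M$ is not faithful, then $M^\vee$ is torsion.

Suppose $M$ is faithful. Set $M_1=M\otimes_R\Rhat$ and $J=\ann_{\Rhat}M_1$. Since $M\subseteq M_1$ we have $J\cap R=0$, so there is a prime $P$ of $\Rhat$, minimal over $J$, with $P\cap R=0$. By minimality there are $u\notin P$ and $s\geq1$ with $uP^s\subseteq J$. If $bM_1\subseteq PM_1$, then $ub^sM_1\subseteq uP^sM_1=0$, whence $b\in P$. Thus $M_2=M_1/PM_1$ is faithful over $\Rhat/P$.

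Each element of $M_1$ is killed by a nonzero element of $R$, so $M_2$ is also torsion over $\Rhat/P$. In particular $\Rhat/P$ is not a field. If $bM_2$ were finitely generated for some $b\notin P$, it would be killed by some $b'\notin P$, contradicting faithfulness. By Theorem \ref{Th-Ass} and \eqref{eq-adjunction}, some $\vp\in M^\vee$ has $\ann_{\Rhat}\vp=P$. Then $\ann_R\vp=0$.
\end{proof}

The hypothesis holds for $M=H^i_I(R)$ and every prime $\pp\not\supseteq I$. For top local cohomology we combine it with the following result.

\begin{Th}\label{Th-HJ}\cite{HJ21}
Let $S$ be a Noetherian domain of prime characteristic and let $I$ be an ideal generated by $c$ elements. If $H^c_I(S)\neq0$, then $H^c_I(S)$ is faithful.
\end{Th}

\begin{Cor}\label{Cor-Hellus}
Let $R$ be a local ring, $c\geq1$ and $I=(f_1,\ldots,f_c)$. Then
\[\Ass_RH^c_I(R)^\vee=\{\pp\mid H^c_I(R/\pp)\text{ is faithful over }R/\pp\}.\]
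If $R$ has prime characteristic, this set equals $\{\pp\mid H^c_I(R/\pp)\neq0\}$.
\end{Cor}
\begin{proof}
The \v Cech complex shows that $H^c_I(R)\otimes_RR/\pp=H^c_I(R/\pp)$. This module is zero if $I\subseteq\pp$, and is torsion over $R/\pp$ otherwise. Now apply Theorems \ref{Th-torsion} and \ref{Th-HJ}.
\end{proof}

Theorem \ref{Th-Ass} also shows how special the isomorphism $H^i_I(R)\cong E$ used in \cite{Sim22} is. Here the \textit{rank} of a module over a domain is its dimension after tensoring with the fraction field.

\begin{Cor}\label{Cor-rank}
Let $R=\KK[[x_1,\ldots,x_d]]$ with $\KK$ of characteristic zero, and let $I\neq0$. If $H=H^i_I(R)$ is not supported only at $\maxm$, then $H^\vee$ has infinite rank.
\end{Cor}
\begin{proof}
Suppose that $\vp_1,\ldots,\vp_r$ is a maximal linearly independent subset of $H^\vee$, and let $W$ be the kernel of $(\vp_1,\ldots,\vp_r):H\to E^r$. Then $W^\vee=H^\vee/\sum_jR\vp_j$ is torsion. By Theorem \ref{Th-torsion} there is $b\neq0$ with $bW=0$. So $bH$ is a quotient of $H/W\subseteq E^r$, and hence $bH\subseteq\Gamma_\maxm(H)$. Thus $b$ kills the $\DD$-module $H/\Gamma_\maxm(H)$, which must then vanish.
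\end{proof}

A last consequence concerns associated primes of complete modules, a question that goes back to Simon \cite{Sim90}; see also \cite{Zos}.

\begin{Cor}\label{Cor-complete}
Let $(R,\maxm)$ be a local ring and let $N$ be $\maxm$-adically complete. A prime $\pp$ is associated to $N$ if and only if $\ann_R(0:_N\pp)=\pp$. In particular, over a local domain every $\maxm$-adically complete torsion module has nonzero annihilator.
\end{Cor}
\begin{proof}
The forward implication and the case $\pp=\maxm$ are clear. Let $\pp\neq\maxm$ be the annihilator of $N'=(0:_N\pp)$, and regard $N'$ as an $\Rhat$-module. Choose a prime $P$, minimal over $J=\ann_{\Rhat}N'$, with $P\cap R=\pp$, and choose $u\notin P$ and $s$ with $uP^s\subseteq J$. Put $N''=(0:_{N'}P)$. If $b$ kills $N''$, then $b^s$ kills $(0:_{N'}P^s)\supseteq uN'$, so $b\in P$. Hence $N''$ is faithful over $\Rhat/P$.

Being closed in $N$, the module $N''$ is complete for the chain $N''\cap\maxm^jN$. If it were torsion over $\Rhat/P$, Theorem \ref{Th-bounded} would give $b\notin P$ and $j$ with $b\maxm^jN''=0$. This is impossible as $\maxm\not\subseteq P$. So some element of $N''$ has annihilator $P$ in $\Rhat$, and annihilator $\pp$ in $R$.
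\end{proof}

\subsection*{Comments on Mixed Characteristic}
For $R=V[[x_1,\ldots,x_n]]$, with $V$ a discrete valuation ring of mixed characteristic, it is shown in \cite{DSZ23} that the annihilator of a nonzero local cohomology module is zero or generated by a power of the uniformizer. We need a weaker statement that allows ramification.

\begin{Lemma}\label{Lemma-mixed}
Let $R$ be a complete regular local ring of mixed characteristic $(0,p)$. A nonzero ideal $J$ that is stable under all derivations of $R$ contains a power of $p$.
\end{Lemma}
\begin{proof}
Write $R=S/(g)$ with $S=V[[x_1,\ldots,x_d]]$, where $d=\dim R$ and $V$ is a complete discrete valuation ring with uniformizer $p$. Suppose that $J$ lies in a maximal ideal of $R[1/p]$, and let $Q\subseteq S$ be the corresponding prime. As $(S/Q)[1/p]$ is a field, $S/Q$ has dimension one and is finite over $V$.

The minimal polynomial $\mu_l\in V[x_l]$ of the image of $x_l$ in $S/Q$ is distinguished, by Hensel's lemma. So Weierstrass division gives
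\[S/(\mu_1,\ldots,\mu_d)=V[x_1,\ldots,x_d]/(\mu_1,\ldots,\mu_d),\]
which becomes a finite product of fields after inverting $p$. Hence $\mu_1,\ldots,\mu_d$ is a regular system of parameters of the $d$-dimensional ring $S_Q$. The derivations $D_l=\mu_l'(x_l)^{-1}\partial/\partial x_l$ of $S_Q$ satisfy $D_l(\mu_m)=\delta_{lm}$.

Since $R_Q=S_Q/(g)$ is regular, after renumbering $D_d(g)$ is a unit, and $\mu_1,\ldots,\mu_{d-1}$ is a regular system of parameters of $R_Q$. For $l<d$ the derivation
\[\widetilde D_l=D_l-\frac{D_l(g)}{D_d(g)}D_d\]
is a unit multiple of $g_{x_d}\,\partial/\partial x_l-g_{x_l}\,\partial/\partial x_d$, which kills $g$ and so descends to $R$. Thus $\widetilde D_l$ acts on $R_Q$, preserves $JR_Q$, and satisfies $\widetilde D_l(\mu_m)=\delta_{lm}$ for $l,m<d$.

Take a nonzero element of $JR_Q$ of least order $r$; note that $r\geq1$. The $\widetilde D_l$ act on initial forms as partial derivatives, and the residue field of $R_Q$ has characteristic zero. So one of them produces an element of $JR_Q$ of order $r-1$, a contradiction.
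\end{proof}

\begin{Th}\label{Th-mixed}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$ and let $I\neq0$. Then $(0)\in\Ass_RH^i_I(R)^\vee$ if and only if $p^aH^i_I(R)\neq0$ for all $a\geq0$.
\end{Th}
\begin{proof}
The module $H=H^i_I(R)$ is torsion. By Theorem \ref{Th-torsion} it suffices to show that if $\ann_RH\neq0$, then a power of $p$ kills $H$. In this case the annihilator $J$ of $H\otimes_R\Rhat=H^i_{I\Rhat}(\Rhat)$ is nonzero. Every derivation of $\Rhat$ acts on the \v Cech complex by the quotient rule, and the identity \eqref{eq-Leibniz} for this action shows that it preserves $J$. By Lemma \ref{Lemma-mixed}, $J$ contains a power of $p$, which then kills $H\subseteq H\otimes_R\Rhat$.
\end{proof}

Theorems \ref{Th-main} and \ref{Th-mixed}, together with \cite{LY18}, decide \eqref{eq-HLY} for all regular local rings. For $I\neq0$, the zero ideal is associated to $H^i_I(R)^\vee$ if and only if no nonzero element of the image of $\ZZ\to R$ kills $H^i_I(R)$.

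\end{document}
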